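\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[tm]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rd}{\bR^d}
\newcommand{\eps}{\epsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\begin{abstract}
By a theorem of Shubin, Vakilian, and Wolff, a non-zero function and its
Fourier transform cannot both be supported on sets of small density at the
scale $1/|x|$. Their inequality is known to fail at coarser scales. We show
that the uniqueness statement fails as well, and we determine all pairs of
radial non-increasing scales at which thin sets annihilate: they are exactly
the pairs that satisfy Kovrizhkin's compatibility condition. The proof rests
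on an explicit splitting of a function into a part with thin support and a
part with thin spectrum. At the scale $\kappa/|x|$ with $\kappa$ large, it
yields a set of arbitrarily small density that serves for all square-integrable
functions at once. It also yields a continuous function that vanishes outside
a set of finite measure and whose spectrum is thin at any prescribed scale.
\end{abstract}

\title[Annihilation of Thin Sets]{The Scales at which Thin Sets Annihilate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42A38, 42B10, 94A20}
\keywords{Uncertainty principle, annihilating pair, thin set, correction
theorem, spectrum}
\maketitle

\section{Introduction}

How thin can the support and the spectrum of a function be at the same time?
A pair $(S,\Sigma)$ of measurable subsets of $\rd$ is called
\emph{annihilating} if no $f\in L^2(\rd)$ other than $f=0$ vanishes outside
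$S$ and has a Fourier transform that vanishes outside $\Sigma$. It is called
\emph{strongly annihilating} if
\begin{equation}\label{eq:strong}
\|f\|_2\le C\big(\|f\|_{L^2(\rd\setminus S)}+\|\hat f\|_{L^2(\rd\setminus\Sigma)}\big)
\qquad\text{for all } f\in L^2(\rd).
\end{equation}
The classical examples are pairs of sets of finite measure. This result is due
to Benedicks~\cite{Be} and to Amrein and Berthier~\cite{AB}, and the constant
was estimated by Nazarov~\cite{Na} and Jaming~\cite{Ja}. The general theory
is treated in~\cite{HJ}.

For sets of infinite measure the basic result is the theorem of Shubin,
Vakilian, and Wolff~\cite{SVW}. Call a set \emph{$(\eps,\rho)$-thin} if it
fills at most the proportion $\eps$ of every ball $B(x,\rho(|x|))$. The
theorem asserts that for $\rho(t)=\min(1,1/t)$ and small $\eps$ any two
$(\eps,\rho)$-thin sets are strongly annihilating. Both theorems have been
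tested against their natural limits. The following results are closest to ours.

\begin{enumerate}[leftmargin=1.3cm,itemsep=0.15cm]
\item Inequality~\eqref{eq:strong} can fail for thin sets if
$t\rho(t)\to\infty$~\cite{SVW}. Kovrizhkin~\cite{Ko} allowed different scales
for $S$ and $\Sigma$ and found the exact condition under which the inequality
holds for small $\eps$.
\item At the scale $\min(1,\kappa/|x|)$ on the line there is no uniform
inequality for the density $\eps=1/2$, whatever the value of $\kappa$
(Wang and Wang~\cite{WW}).
\item Thin sets have been used to obtain compact concentration
operators~\cite{Sa} and observability estimates for the Schr\"odinger
equation~\cite{LY}.
\item A function with support of finite measure may have a spectral gap
(Kargaev~\cite{Ka}) and even a spectrum of asymptotic density zero (Nazarov
and Olevskii~\cite{NO}; see also~\cite{KP}).
\item A set of finite measure and a set that is thin at the scale $1/|x|$
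need not be strongly annihilating. Yet a set of finite measure with periodic
gaps and a set of asymptotic density zero are always annihilating (Amit and
Olevskii~\cite{AO}).
\end{enumerate}

The last item shows that the two notions of annihilation really differ. To
disprove~\eqref{eq:strong} it suffices to find functions with small tails, and
truncated Dirac combs are good candidates. To disprove annihilation the tails
must be removed altogether. The results in (1) therefore leave open whether
thin sets still annihilate at scales coarser than $1/|x|$. To our knowledge
this question has not been decided, even for $\rho(t)=\min(1,t^{-a})$ with
$0<a<1$.

In this paper we answer it for all scales and in all dimensions. When the same
scale is used for both sets, the answer reads as follows.

\begin{tm}\label{tmintro}
Let $\rho:[0,\infty)\to(0,\infty)$ be continuous and non-increasing.
\begin{itemize}[leftmargin=1cm,itemsep=0.15cm]
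\item[(i)] If $\sup_t t\rho(t)<\infty$ and $\eps$ is sufficiently small, then
every pair of $(\eps,\rho)$-thin sets is annihilating.
\item[(ii)] If $\sup_t t\rho(t)=\infty$, then for every $\eps>0$ there is a
non-zero $f\in L^2(\rd)$ such that both $f$ and $\hat f$ vanish outside
$(\eps,\rho)$-thin sets. Moreover, the density of these sets in
$B(x,\rho(|x|))$ tends to zero as $|x|\to\infty$.
\end{itemize}
\end{tm}

Part (i) is contained in~\cite{SVW,Ko}; our contribution is part (ii). The same
method gives two further theorems. The first concerns the borderline scale
$\min(1,\kappa/|x|)$. There annihilation fails at arbitrarily small densities
once $\kappa$ is large (Theorem~\ref{tm:kappa}). The second concerns the gap
between items (4) and (5). A set of finite measure and a thin set need not
annihilate, no matter how fine the scale at which thinness is measured
(Theorem~\ref{tm:finite}).

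The construction has two ingredients.
\begin{itemize}[leftmargin=1cm,itemsep=0.15cm]
\item[(i)] Let $K$ be a rapidly oscillating periodic function with mean one and
small support. Then $(1-K)g$ agrees with $g$ off a thin set, but its spectrum
has moved far away. This is the classical device of Menshov-type correction
and representation theorems, see for instance~\cite{KO}. Successive corrections
at widely separated frequencies are also the basis of~\cite{NO}.
\item[(ii)] A periodic Fourier multiplier is a sum of translations by multiples
of a fixed vector. It can thin out the spectrum of a function without spoiling
the thinness of its support. This is the principle behind the Dirac comb
examples.
\end{itemize}
We combine them as follows. We apply (i) to the same function $g$ in $M$
different ways, so that the $M$ spectra are essentially disjoint. Then we glue
the $M$ results together with a periodic partition of unity on the Fourier
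side. The outcome still agrees with $g$ off a thin set, but only a fraction of
order $1/M$ of each spectrum survives.

Our results have two limitations. The sets in Theorem~\ref{tmintro}(ii) are
constructed, and we give no criterion for a given pair of thin sets. Also, the
dependence of $\kappa$ on $\eps$ in Theorem~\ref{tm:kappa} is poor, so we
obtain no information on the critical density for $\kappa=1$, which is studied
in~\cite{WW}.

Section~\ref{sec:main} contains the definitions and the three theorems. In
Section~\ref{sec:lemmas} we examine the assumptions and construct the
splitting. The theorems are proved in Section~\ref{sec:proofs}, and
Section~\ref{sec:examples} is devoted to special cases and consequences.

\section{The Annihilation Theorem}\label{sec:main}

\subsection{Assumptions}
We write $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$ and
$\|f\|=\|f\|_2$. The open ball with center $x$ and radius $r$ is $B(x,r)$, and
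$B_r=B(0,r)$. We regard $L^2(S)$ as a subspace of $L^2(\rd)$ and set
$PW(\Sigma)=\{f:\hat f\in L^2(\Sigma)\}$. Thus $(S,\Sigma)$ is annihilating
if and only if $L^2(S)\cap PW(\Sigma)=\{0\}$.

A \emph{scale} is a continuous non-increasing function
$\rho:[0,\infty)\to(0,\infty)$. Following~\cite{Ko}, two scales
$\rho_1,\rho_2$ are called \emph{compatible} if there is a constant $C>0$ with
\begin{equation}\label{eq:K}
\frac{C}{\rho_2\big(C/\rho_1(t)\big)}\ge t\qquad\text{for all } t\ge0 .
\end{equation}
One may allow two different constants in~\eqref{eq:K}. This makes no
difference, because the left side is non-decreasing in each of them.

\subsection{Thin sets}
\begin{definition}
The local density of a measurable set $E\subseteq\rd$ at the scale $\rho$ is
\[
\theta_\rho(E,x)=\frac{|E\cap B(x,\rho(|x|))|}{|B(x,\rho(|x|))|}.
\]
The set $E$ is \emph{$(\eps,\rho)$-thin} if $\theta_\rho(E,x)\le\eps$ for all
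$x$. It is \emph{vanishingly $(\eps,\rho)$-thin} if, in addition,
$\theta_\rho(E,x)\to0$ as $|x|\to\infty$.
\end{definition}

Kovrizhkin's theorem~\cite{Ko} states that for compatible scales there exist
$\eps,C>0$ such that~\eqref{eq:strong} holds whenever $S$ is
$(\eps,\rho_1)$-thin and $\Sigma$ is $(\eps,\rho_2)$-thin. This is the only
result that we use without proof. It gives the implication
(a)$\Rightarrow$(b) below.

\subsection{Main results}

\begin{tm}\label{main}
For two scales $\rho_1,\rho_2$ the following are equivalent.
\begin{itemize}[leftmargin=1cm,itemsep=0.1cm]
\item[(a)] $\rho_1$ and $\rho_2$ are compatible.
\item[(b)] For some $\eps>0$, every pair consisting of an $(\eps,\rho_1)$-thin
set and an $(\eps,\rho_2)$-thin set is strongly annihilating.
\item[(c)] For some $\eps>0$, every such pair is annihilating.
\end{itemize}
If the scales are not compatible, then for every $g\in L^2(\rd)$ and every
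$\eps>0$ there exist a vanishingly $(\eps,\rho_1)$-thin set $S$ and a
vanishingly $(\eps,\rho_2)$-thin set $\Sigma$ such that
\begin{equation}\label{eq:corr}
g\in L^2(S)+PW(\Sigma).
\end{equation}
There also exist such sets with $L^2(S)\cap PW(\Sigma)\ne\{0\}$.
\end{tm}

Statement~\eqref{eq:corr} is a correction theorem: every function can be
changed on a thin set so that its spectrum becomes thin. At the scale
$\rho_\kappa(t)=\min(1,\kappa/t)$ the two sets can be fixed in advance.

\begin{tm}\label{tm:kappa}
For every $\eps\in(0,1)$ there exist constants $\kappa_0,C$ and a set
$F\subseteq\rd$, which is $(\eps,\rho_\kappa)$-thin for all
$\kappa\ge\kappa_0$, with the following properties.
\begin{itemize}[leftmargin=1cm,itemsep=0.1cm]
\item[(i)] Every $g\in L^2(\rd)$ can be written as $g=u+v$ with $u\in L^2(F)$,
$v\in PW(F)$, and $\|u\|+\|v\|\le C\|g\|$.
\item[(ii)] If $|E\setminus F|>0$, then $L^2(F\cup E)\cap PW(F)$ is
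infinite-dimensional. In particular, for $\kappa\ge\kappa_0$ there is a pair
of $(2\eps,\rho_\kappa)$-thin sets that is not annihilating.
\end{itemize}
\end{tm}

If the support is required to have small measure rather than to be thin, then
no condition on the scale remains.

\begin{tm}\label{tm:finite}
Let $\rho$ be an arbitrary scale, let $\eps>0$, and let
$h:[0,\infty)\to(0,\infty)$ be non-decreasing and unbounded. For every
$g\in C_c(\rd)$ there exists $f\in L^1(\rd)\cap C_0(\rd)$ such that
\[
|\{f\ne g\}|\le\eps
\]
and $\hat f$ vanishes outside a vanishingly $(\eps,\rho)$-thin set $\Sigma$
with $|\Sigma\cap B_R|\le h(R)$ for all $R$. In particular, there is a non-zero
function $f$ of this kind for which $\{f\ne0\}$ has arbitrarily small measure.
\end{tm}

By the theorem of Benedicks, the last assertion is false for bounded $h$.

To see where the difficulty lies, consider a constant scale on the line. Let
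$a\in L^2([0,\eps])$, and let $\sum_k b_ke^{-2\pi ik\xi}$ be a periodic
$L^2$-function that vanishes outside $[0,\eps]+\bZ$. Then
\[
f(x)=\sum_{k\in\bZ}b_k\,a(x-k)
\]
and $\hat f$ both vanish outside $[0,\eps]+\bZ$. This familiar example depends
on exact periodicity. Its density does not tend to zero, and it is not thin at
any scale that tends to zero.

\section{The Assumptions and Preliminary Lemmas}\label{sec:lemmas}

\subsection{Thinness and compatibility}
Our sets are unions of bounded pieces, each of which has a single scale. We
call $E$ \emph{$(\delta,r)$-sparse} if $|E\cap B|\le\delta|B|$ for every ball
$B$ of radius at least $r$. Put $c_d=3\cdot2^{d-1}/|B_1|$.

\begin{lemma}\label{lem:thin}
\begin{itemize}[leftmargin=1cm,itemsep=0.1cm]
\item[(i)] If $A\subseteq\bR$ meets every interval of length $r$ in measure at
most $\delta r$, then $A\times\bR^{d-1}$ is $(c_d\delta,r)$-sparse.
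\item[(ii)] If $E\subseteq B_R$ is $(\delta,r)$-sparse, $R\ge\rho(0)$, and
$\rho(2R)\ge r$, then $E$ is $(\delta,\rho)$-thin.
\item[(iii)] If the sets $E_i$ are bounded and $(\delta_i,\rho)$-thin and
$\sum_i\delta_i\le\eps$, then $\bigcup_iE_i$ is vanishingly $(\eps,\rho)$-thin.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $s\ge r$ an interval of length $2s$ is covered by at most $3s/r$
intervals of length $r$. Hence a ball of radius $s$ meets $A\times\bR^{d-1}$ in
measure at most $3\delta s(2s)^{d-1}$.

(ii) If $|x|\le2R$, the ball $B(x,\rho(|x|))$ has radius at least $r$.
Otherwise it does not meet $B_R$.

(iii) The local density is countably subadditive. For each $i$ we have
$\theta_\rho(E_i,x)=0$ when $|x|$ is large, and the tails of $\sum\delta_i$
tend to zero.
\end{proof}

The failure of~\eqref{eq:K} enters only through the next lemma.

\begin{lemma}\label{lem:scales}
If $\rho_1,\rho_2$ are not compatible, then for all $C,R\ge1$ there exist
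$L,N\ge R$ such that
\[
\rho_1(CL)\ge1/N\qquad\text{and}\qquad\rho_2(CN)\ge1/L .
\]
\end{lemma}

\begin{proof}
Let $C'=CR\max(1,\rho_1(0),\rho_2(0))$. By assumption there is $t>0$ with
$\rho_2(C'/\rho_1(t))>C'/t$. In particular $t>C'/\rho_2(0)$. Set
$L=t/C$ and $N=C'/(C\rho_1(t))$. Then $L,N\ge R$, and
\[
\rho_1(CL)=\frac{C'}{CN}\ge\frac1N,\qquad
\rho_2(CN)>\frac{C'}{CL}\ge\frac1L . \qedhere
\]
\end{proof}

\subsection{The splitting}
We fix two cut-off functions. The first is $\chi\in C_c^\infty((-1,1))$ with
$0\le\chi\le1$ and $\sum_{k\in\bZ}\chi(t-k)=1$, so that $\int\chi=1$. The
second is $\psi\in C_c^\infty(B_1)$ with $0\le\psi\le1$ and $\psi=1$ on
$B_{1/2}$. We write $\Psi_a$ for multiplication by $\psi(x/a)$, and $\Phi_a$
for the Fourier multiplier with symbol $\psi(\xi/a)$. The first coordinate
vector of $\rd$ is denoted by $\ee$.

The splitting depends on integers $M\ge4$ and $J,T\ge1$, and on positive
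numbers $\eta,W,L,N$ subject to
\begin{equation}\label{eq:param}
\eta\le1/4,\qquad N\ge4W,\qquad LN\ge2 .
\end{equation}

\noindent\emph{The partition of unity.} For $0\le m<M$ let
\[
\chi_m(t)=\sum_{k\in\bZ}\chi\big(M(t-k)-m\big)=\sum_{j\in\bZ}c_{m,j}e^{2\pi ijt}.
\]
These $1$-periodic functions take values in $[0,1]$ and add up to $1$. Each is
non-zero on at most the proportion $2/M$ of a period. Furthermore,
\begin{equation}\label{eq:coeff}
|c_{m,j}|=M^{-1}|\hat\chi(j/M)|,\qquad\sum_j|c_{m,j}|\le C_\chi ,
\end{equation}
where $C_\chi$ depends only on $\chi$. Let $X_m$ be the Fourier multiplier with
symbol $\chi_m(L\xi_1)$. Then
\begin{equation}\label{eq:X}
\sum_{m}X_m=I,\qquad\|X_m\|\le1,\qquad
X_mf=\sum_jc_{m,j}\,f(\cdot+jL\ee).
\end{equation}

\noindent\emph{The oscillating factors.} Let
\[
K(t)=\frac1\eta\sum_{k\in\bZ}\chi\Big(\frac{t-k}{\eta}\Big),\qquad
K_T(t)=\sum_{0<|\ell|\le T}\hat\chi(\eta\ell)e^{2\pi i\ell t}.
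\]
Then $0\le K\le1/\eta$, and $K$ is non-zero on at most the proportion $2\eta$
of a period. Since $K$ is smooth and has mean one, $1+K_T\to K$ uniformly as
$T\to\infty$. We use the frequencies $\nu_m=(T+1)^mN$.

\medskip
For $g\in L^2(\rd)$ put $g_m(x)=K(\nu_mx_1)g(x)$ and define
\begin{equation}\label{eq:uv}
u=\sum_m\sum_{|j|\le J}c_{m,j}\,g_m(\cdot+jL\ee),\qquad
v=-\sum_mX_m\big(K_T(\nu_mx_1)\,\Phi_Wg\big).
\end{equation}

\begin{lemma}\label{lem:split}
Let $E\subseteq B_{L/4}$ be measurable. There are sets $S$ and $\Sigma$,
depending only on $E$ and the parameters, with the following properties.
\begin{itemize}[leftmargin=1cm,itemsep=0.15cm]
\item[(i)] $S$ is $(2c_dM\eta,1/N)$-sparse, $S\subseteq B_{(J+1)L}$, and
$S\cap B_{L/4}\subseteq E$.
\item[(ii)] $\Sigma$ is $(2c_d/M,1/L)$-sparse,
$\Sigma\subseteq B_{(T+1)^MN}\setminus B_{N/2}$, and $|\Sigma|\le2MT|B_W|$.
\item[(iii)] If $g\in L^2(E)$, then $u\in L^2(S)$, $v\in PW(\Sigma)$, and
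\begin{equation}\label{eq:unorm}
\|u\|_q\le C_\chi M\eta^{-1}\|g\|_q,\qquad1\le q\le\infty .
\end{equation}
\item[(iv)] The remainder $r=g-u-v$ equals
\begin{equation}\label{eq:rem}
r=\sum_m\sum_{|j|>J}c_{m,j}\,g_m(\cdot+jL\ee)+\sum_mX_mb_m ,
\end{equation}
where
\[
b_m=(1+K_T-K)(\nu_mx_1)\,g-K_T(\nu_mx_1)\,(g-\Phi_Wg).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The set $A=\bigcup_m\{t:K(\nu_mt)\ne0\}$ has period $1/N$ and fills at most the
proportion $2M\eta$ of a period. Define
\begin{align}
S&=\bigcup_{|j|\le J}\big(\{x\in E:x_1\in A\}-jL\ee\big),\label{eq:S}\\
\Sigma&=\bigcup_m\ \bigcup_{0<|\ell|\le T}
\{\xi\in B(\ell\nu_m\ee,W):\chi_m(L\xi_1)\ne0\}.\notag
\end{align}

(i) The projections of the $2J+1$ pieces of $S$ to the first axis lie in
intervals that are at least $L/2\ge1/N$ apart, and each projection lies in a
translate of $A$. An interval of length $1/N$ thus meets their union in
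measure at most $2M\eta/N$. Now apply Lemma~\ref{lem:thin}(i). The two
inclusions are clear.

(ii) The numbers $\ell(T+1)^m$ with $0<|\ell|\le T$ and $0\le m<M$ are distinct
non-zero integers. Consequently the projections of the balls
$B(\ell\nu_m\ee,W)$ to the first axis are at least $N-2W\ge N/2\ge1/L$ apart.
Over each of them only one of the functions $\chi_m$ is used. So an interval of
length $1/L$ meets the projection of $\Sigma$ in measure at most $2/(ML)$, and
Lemma~\ref{lem:thin}(i) applies again. The other two claims follow from the
position and the number of the balls.

(iii) Each $g_m$ vanishes outside $\{x\in E:x_1\in A\}$, whence $u\in L^2(S)$.
The Fourier transform of $K_T(\nu_mx_1)\Phi_Wg$ vanishes outside the balls
$B(\ell\nu_m\ee,W)$ with $0<|\ell|\le T$, whence $v\in PW(\Sigma)$.
Estimate~\eqref{eq:unorm} follows from~\eqref{eq:coeff} and $0\le K\le1/\eta$.

(iv) For every $m$ we have
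\[
g=g_m-K_T(\nu_mx_1)\Phi_Wg+b_m .
\]
Apply $X_m$, sum over $m$, and use~\eqref{eq:X}.
\end{proof}

The bound~\eqref{eq:unorm} does not involve $J$ and $T$. We can therefore make
the remainder small without increasing the bound for $u$.

\begin{lemma}\label{lem:error}
Let $\eta=M^{-2}$ and $\alpha>0$. There exist $J$ and $T$, depending only on
$M$ and $\alpha$, such that for all $W,L,N$ satisfying~\eqref{eq:param}
\[
\|r\|\le\alpha\|g\|+2M^3\|g-\Phi_Wg\| .
\]
\end{lemma}

\begin{proof}
Choose $J$ such that $M^2\sum_m\sum_{|j|>J}|c_{m,j}|\le\alpha/2$. Choose $T$
such that $\|1+K_T-K\|_\infty\le\min(1,\alpha/(2M))$. Then
$\|K_T\|_\infty\le2M^2$, and the claim follows from~\eqref{eq:rem} and
$\|X_m\|\le1$.
\end{proof}

\section{Proofs of the Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{main}}
The implication (a)$\Rightarrow$(b) is Kovrizhkin's theorem, and
(b)$\Rightarrow$(c) is obvious. From now on we assume that $\rho_1,\rho_2$ are
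not compatible. We prove the last two assertions of the theorem, and these
show that (c) fails.

\smallskip
\textbf{Step 1. One correction.} Let $g\in L^2(\rd)$, $M\ge4$, and $\beta>0$.
We claim that there exist a bounded $(2c_d/M,\rho_1)$-thin set $S$, a bounded
$(2c_d/M,\rho_2)$-thin set $\Sigma$, and functions $u\in L^2(S)$,
$v\in PW(\Sigma)$ with
\begin{equation}\label{eq:one}
\|u\|\le C_\chi M^3\|g\|,\qquad\|g-u-v\|\le\beta .
\end{equation}

Let $\tilde g$ be the restriction of $g$ to a ball $E$ so large that
$\|g-\tilde g\|\le\beta/3$. Take $\eta=M^{-2}$, choose $\alpha>0$ with
$\alpha\|g\|\le\beta/3$, and let $J,T$ be given by Lemma~\ref{lem:error}. We
apply Lemma~\ref{lem:scales} with
\[
C=2\max\big(J+1,(T+1)^M\big)
\]
and set $W=N/4$. The numbers $L,N$ can be taken as large as we please. So we
may assume that~\eqref{eq:param} holds, that $E\subseteq B_{L/4}$,
$L\ge\rho_1(0)$, $N\ge\rho_2(0)$, and that
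$2M^3\|\tilde g-\Phi_W\tilde g\|\le\beta/3$.

Now split $\tilde g$ by Lemma~\ref{lem:split}. Then~\eqref{eq:one} follows
from~\eqref{eq:unorm} and Lemma~\ref{lem:error}. The set $S$ lies in
$B_{CL/2}$ and is $(2c_d/M,1/N)$-sparse. Since $\rho_1(CL)\ge1/N$, it is
$(2c_d/M,\rho_1)$-thin by Lemma~\ref{lem:thin}(ii). In the same way,
$\Sigma\subseteq B_{CN/2}$ and $\rho_2(CN)\ge1/L$ imply that $\Sigma$ is
$(2c_d/M,\rho_2)$-thin.

\smallskip
\textbf{Step 2. Iteration.} Choose integers $M_n\ge4$, $n\ge0$, with
$\sum_n2c_d/M_n\le\eps$. Put $g^{(0)}=g$. Given $g^{(n)}$, apply Step~1 with
$M=M_n$ and $\beta=2^{-n-1}M_{n+1}^{-3}$. We obtain $S_n,\Sigma_n,u_n,v_n$ and
set
\[
g^{(n+1)}=g^{(n)}-u_n-v_n .
\]
Then $g^{(n)}\to0$, and $\|u_n\|\le C_\chi2^{-n}$ for $n\ge1$. Hence
$u=\sum u_n$ converges in $L^2$, and $\sum v_n$ converges to $g-u$. This
proves~\eqref{eq:corr} with $S=\bigcup S_n$ and $\Sigma=\bigcup\Sigma_n$. Both
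sets are vanishingly thin by Lemma~\ref{lem:thin}(iii).

\smallskip
\textbf{Step 3. A pair that does not annihilate.} Let $\delta\le\rho_1(0)$. A
ball $B(x,\rho_1(|x|))$ that meets $B_\delta$ has radius at least
$\rho_1(2\rho_1(0))$. We may therefore fix $\delta$ so small that $B_\delta$ is
$(\eps/2,\rho_1)$-thin. Choose $\eps'\le\eps/2$ with
$\eps'|B_{\rho_1(0)}|<|B_\delta|$, and apply Step~2 to $g=\ind_{B_\delta}$
with $\eps'$ in place of $\eps$. The function $f=g-u$ belongs to
$L^2(S\cup B_\delta)\cap PW(\Sigma)$, and $S\cup B_\delta$ is vanishingly
$(\eps,\rho_1)$-thin. Finally, $f=1$ on $B_\delta\setminus S$. This set has
positive measure, because $\theta_{\rho_1}(S,0)\le\eps'$. \qed

\subsection{Proof of Theorem~\ref{tm:kappa}}
Here $M$ must stay bounded, so the densities of the pieces are not summable.
Instead we confine the pieces to annuli with bounded overlap. For $R\ge1$ we
use the norm
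\[
\|g\|_{(R)}=\|g\|+R^{-1}\big\||x|\,g\big\|+R^{-1}\big\||\xi|\,\hat g\big\|,
\]
which is invariant under the Fourier transform. Let $\mathcal M$ be either the
multiplication by a smooth function $\mu$ or the Fourier multiplier with symbol
$\mu$. The product rule gives
\begin{equation}\label{eq:mult}
\|\mathcal Mg\|_{(R)}\le
\big(\|\mu\|_\infty+R^{-1}\|\nabla\mu\|_\infty\big)\|g\|_{(R)} .
\end{equation}
In this proof $C$ denotes constants that depend only on $d$ and $\psi$.

\smallskip
\textbf{Step 1. One annulus.} Let $M\ge4$ and $\beta>0$. We claim that there is
$C_1=C_1(M,\beta)\ge1$ with the following property. For all $R\ge1$ and
$0\le a\le R$ there is an $(8c_d/M,1/R)$-sparse set
\[
F(a,R)\subseteq B_{C_1R}\setminus B_a
\]
such that, whenever $\|g\|_{(R)}<\infty$ and $g$ or $\hat g$ vanishes on $B_a$,
we can write $g=u+v+r$ with $u\in L^2(F(a,R))$, $v\in PW(F(a,R))$, and
\begin{equation}\label{eq:annulus}
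\|r\|\le\beta\|g\|_{(R)},\qquad
\|u\|_{(R)}+\|v\|_{(R)}+\|r\|_{(R)}\le C_1\|g\|_{(R)} .
\end{equation}

Take $\eta=M^{-2}$, and let $J,T$ be given by Lemma~\ref{lem:error} for
$\alpha=\beta/2$. With a number $D\ge1$ to be chosen, set
\[
W=DR,\qquad L=N=4DR,\qquad E=B_{DR}\setminus B_a .
\]
Let $S,\Sigma$ be the sets of Lemma~\ref{lem:split}, and let $F(a,R)$ be the
union of $S$, $-S$, $\Sigma$, and $-\Sigma$. By that lemma $F(a,R)$ is
$(8c_d/M,1/R)$-sparse, avoids $B_a$, and lies in a ball whose radius is a
multiple of $R$ depending only on $M,J,T,D$.

Assume first that $g$ vanishes on $B_a$. Then $\tilde g=\Psi_{DR}g$ lies in
$L^2(E)$, and $\|\tilde g\|_{(R)}\le C\|g\|_{(R)}$ by~\eqref{eq:mult}. Since
$\psi=1$ on $B_{1/2}$,
\[
\|g-\tilde g\|+\|\tilde g-\Phi_W\tilde g\|\le CD^{-1}\|g\|_{(R)} .
\]
Let $u,v$ be the functions~\eqref{eq:uv} formed from $\tilde g$, and put
$r=g-u-v$. Lemma~\ref{lem:error} yields
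$\|r\|\le(\beta/2+CM^3/D)\|g\|_{(R)}$. We fix $D$ so that this is at most
$\beta\|g\|_{(R)}$.

The functions $u$ and $v$ are built from $\tilde g$ by a fixed number of
operations of the kind covered by~\eqref{eq:mult}. These are the
multiplications by $K(\nu_mx_1)$ and $K_T(\nu_mx_1)$, and the Fourier
multipliers $e^{2\pi ijL\xi_1}$ with $|j|\le J$, $\chi_m(L\xi_1)$, and
$\psi(\xi/W)$. The ratios $\nu_m/R$ and $L/R$ do not depend on $R$, and
$W\ge1$. So~\eqref{eq:mult} gives the second estimate in~\eqref{eq:annulus}.

If $\hat g$ vanishes on $B_a$, we decompose $\hat g$ and apply the inverse
Fourier transform. This exchanges the roles of $u$ and $v$, because $F(a,R)$ is
symmetric.

\smallskip
\textbf{Step 2. The set $F$.} Fix $M\ge\max(4,24c_d/\eps)$. The numbers
$\beta$ and $\Lambda\ge\max(8,C_1)$ will be chosen in Step~4. For $n\ge1$ let
$R_n=\Lambda^n$. Put $a_1=0$ and $a_n=R_{n-1}/2$ for $n\ge2$, and define
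\[
F_n=F(a_n,R_n)\subseteq B_{R_{n+1}}\setminus B_{a_n},\qquad F=\bigcup_{n\ge1}F_n .
\]
Let $\kappa\ge\kappa_0=2\Lambda$. Then $\rho_\kappa(2R_{n+1})\ge1/R_n$, so each
$F_n$ is $(8c_d/M,\rho_\kappa)$-thin by Lemma~\ref{lem:thin}(ii). Since
$a_{n+3}>R_{n+1}+2$, a ball of radius at most $1$ meets at most three of the
sets $F_n$. Hence $F$ is $(\eps,\rho_\kappa)$-thin.

\smallskip
\textbf{Step 3. Decomposition into annuli.} We use a variant of the
decomposition in~\cite{SVW}. Write $\Psi^n=\Psi_{R_n}$ and $\Phi^n=\Phi_{R_n}$
for $n\ge1$, set $\Psi^0=\Phi^0=0$, and let
\[
\Delta_n=\Psi^n-\Psi^{n-1},\qquad\Gamma_n=\Phi^n-\Phi^{n-1}.
\]
The symbols of $\Delta_n$ and $\Gamma_n$ vanish outside
$A_n=B_{R_n}\setminus B_{a_n}$. Let $P_n$ and $Q_n$ be the orthogonal
projections onto $L^2(A_n)$ and $PW(A_n)$. For $g\in L^2(\rd)$ define
\[
g_n'=\Delta_n\Phi^{n-1}P_ng,\qquad g_n''=\Gamma_n\Psi^nQ_ng,\qquad
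\gamma_n=\|P_ng\|+\|Q_ng\| .
\]
Both $g_n'$ and the Fourier transform of $g_n''$ vanish outside $A_n$. The
function $\Phi^{n-1}P_ng$ lies in $PW(B_{R_n})$, and $\Psi^nQ_ng$ lies in
$L^2(B_{R_n})$. Also, every point belongs to at most two of the sets $A_n$.
Together with the product rule this gives
\begin{equation}\label{eq:gamma}
\|g_n'\|_{(R_n)}+\|g_n''\|_{(R_n)}\le C\gamma_n,\qquad
\sum_n\gamma_n^2\le8\|g\|^2 .
\end{equation}

Since $\Phi^n\Psi^ng\to g$, telescoping shows that
$g=\sum_n(\Phi^{n-1}\Delta_ng+\Gamma_n\Psi^ng)$. As $\Delta_n=\Delta_nP_n$ and
$\Gamma_n=\Gamma_nQ_n$, we have
\[
\Phi^{n-1}\Delta_ng-g_n'=[\Phi^{n-1},\Delta_n]P_ng,\qquad
\Gamma_n\Psi^ng-g_n''=[\Gamma_n,\Psi^n](I-Q_n)g .
\]
The operator $\Phi_b$ is a convolution with an $L^1$-dilate of a Schwartz
function, and $\psi(\cdot/a)$ has Lipschitz constant $C/a$. Therefore
$\|[\Phi_b,\Psi_a]\|\le C/(ab)$, and both commutators above have norm at most
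$C/R_n$. It follows that
\begin{equation}\label{eq:comm}
\Big\|g-\sum_n(g_n'+g_n'')\Big\|\le C\Lambda^{-1}\|g\| .
\end{equation}

\smallskip
\textbf{Step 4. Summation.} We apply Step~1 to $g_n'$ and to $g_n''$ and add
the results. This yields $g_n'+g_n''=u_n+v_n+r_n$ with $u_n\in L^2(F_n)$,
$v_n\in PW(F_n)$, and
\[
\|r_n\|\le C\beta\gamma_n,\qquad
\|u_n\|+\|v_n\|+\|r_n\|_{(R_n)}\le CC_1\gamma_n .
\]
The sets $F_n$ have bounded overlap. By~\eqref{eq:gamma} the series
$u=\sum u_n$ and $v=\sum v_n$ converge, and $\|u\|+\|v\|\le CC_1\|g\|$.

The remainders are almost orthogonal. Let $k\ge n+2$ and write
\[
r_k=(g_k'-u_k)+(g_k''-v_k).
\]
The first term vanishes on $B_{a_k}$, and so does the Fourier transform of the
second. Each has norm at most $CC_1\gamma_k$. Outside $B_{a_k}$ both $r_n$ and
$\hat r_n$ have norm at most $(R_n/a_k)\|r_n\|_{(R_n)}$. Hence
\[
|\langle r_n,r_k\rangle|\le CC_1^2\,\Lambda^{-(k-n-1)}\gamma_n\gamma_k .
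\]
For $|k-n|\le1$ we use $|\langle r_n,r_k\rangle|\le C\beta^2\gamma_n\gamma_k$.
Summing over $n$ and $k$ with the help of~\eqref{eq:gamma}, and
adding~\eqref{eq:comm}, we arrive at
\[
\|g-u-v\|\le C\big(\beta+C_1\Lambda^{-1/2}\big)\|g\| .
\]
Choose first $\beta$ and then $\Lambda$ so that the right side is at most
$\|g\|/2$. The set $F$ does not depend on $g$. We may thus repeat the argument
with $g-u-v$ in place of $g$ and sum a geometric series. This proves (i).

\smallskip
\textbf{Step 5. Proof of (ii).} Let $g\in L^2(E\setminus F)$ and write $g=u+v$
as in (i). Then $v=g-u$ lies in $L^2(F\cup E)\cap PW(F)$ and agrees with $g$ on
$E\setminus F$. So restriction maps this space onto $L^2(E\setminus F)$, which
is infinite-dimensional. For the last claim take $E\subseteq B_1\setminus F$
with $0<|E|\le\eps|B_1|$. This is possible because $\eps<1$. Since
$\kappa\ge2$, the set $E$ is $(\eps,\rho_\kappa)$-thin. \qed

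\subsection{Proof of Theorem~\ref{tm:finite}}
Now we have to control the measure of the translates in~\eqref{eq:S}. For this
purpose we correct one unit cube at a time. Let
$\omega_k(x)=\prod_{i=1}^d\chi(x_i-k_i)$ for $k\in\bZ^d$, so that
$\sum_k\omega_k=1$. With $p=1/7$ we define, for continuous $g$,
\[
[g]=\sum_{k\in\bZ^d}\|\omega_kg\|_\infty^p .
\]
This quantity is countably subadditive and invariant under integer
translations. It satisfies $[\mu g]\le\|\mu\|_\infty^p[g]$ for bounded
continuous $\mu$, and
\begin{equation}\label{eq:bracket}
\|g\|_*:=\|g\|_1+\|g\|_\infty\le(2^d+1)[g]^{1/p}.
\end{equation}

\smallskip
\textbf{Step 1. One cube.} We claim that there is $M_0=M_0(d)$ with the
following property. Let $g$ be continuous and zero outside $k+(-1,1)^d$, let
$a=\|g\|_\infty>0$, and let $M\ge M_0$ and $\tau>0$. Then $g=u+v+r$ with
continuous functions $u\in L^2(S)$, $v\in PW(\Sigma)$, and $r$, where
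\begin{equation}\label{eq:cube}
|S|\le1/M,\qquad\|u\|_*\le CM^6a,\qquad[r]\le a^p/2 .
\end{equation}
Here $C$ depends only on $d$ and $\chi$. The set $\Sigma$ is bounded and
$(2c_d/M,\rho)$-thin, and $|\Sigma\cap B_R|\le\tau h(R)$ for all $R$.

Translations do not change spectra, so we may assume $k=0$. By homogeneity we
may assume $a=1$. We use Lemma~\ref{lem:split} with
\[
E=(-1,1)^d,\qquad J=M^2,\qquad\eta=M^{-5},
\]
and with integers $L$ and $N$. The set $A$ in~\eqref{eq:S} then has period $1$,
and so
\[
|S|\le(2M^2+1)\,2^d\cdot2M^{-4}\le1/M
\]
for large $M$. The bound for $u$ follows from~\eqref{eq:unorm}.

\emph{Estimate of the first sum in~\eqref{eq:rem}.} We have $[g]\le3^d$ and
$[g_m]\le3^dM^{5p}$. By~\eqref{eq:coeff} this sum contributes to $[r]$ at most
\[
3^dM^{1+5p}\sum_{|j|>M^2}|\hat\chi(j/M)|^p .
\]
Since $\hat\chi$ decays faster than every power, this is at most $1/4$ for
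large $M$. The two requirements on $M$ determine $M_0$.

\emph{Estimate of the second sum in~\eqref{eq:rem}.} By~\eqref{eq:X} it
contributes at most $\sum_m\sum_j|c_{m,j}|^p\,[b_m]$. Here
$\sum_m\sum_j|c_{m,j}|^p$ is finite and depends only on $M$. Moreover,
\[
[b_m]\le3^d\|1+K_T-K\|_\infty^p+\|K_T\|_\infty^p\,[g-\Phi_Wg].
\]
As $W\to\infty$, the functions $\Phi_Wg$ tend to $g$ uniformly. For every $P$
they satisfy $|\Phi_Wg(x)|\le C_PW^{d-P}|x|^{-P}$ when $|x|\ge2\sqrt d$. Hence
$[g-\Phi_Wg]\to0$. We choose first $T$ and then $W$ so that the second sum
contributes at most $1/4$. These choices do not depend on $L$ and $N$.

\emph{Choice of $N$ and $L$.} Let $N\ge\max(4W,\rho(0))$ be an integer with
$2MT|B_W|\le\tau h(N/2)$. Since $\Sigma$ avoids $B_{N/2}$, it follows that
$|\Sigma\cap B_R|\le\tau h(R)$ for all $R$. Finally let $L\ge4\sqrt d$ be an
integer with $1/L\le\rho\big(2(T+1)^MN\big)$. Then $\Sigma$ is
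$(2c_d/M,\rho)$-thin by Lemma~\ref{lem:thin}(ii). This proves the claim.

\smallskip
\textbf{Step 2. Iteration.} After multiplying $g$ by a positive constant, we
may assume that $[g]\le\gamma$, where
\[
\gamma=\min\big(1/M_0,\ \eps/2,\ \eps/(4c_d)\big).
\]
Fix numbers $\tau_{n,k}>0$, $n\ge0$, $k\in\bZ^d$, with sum $1$. Put
$g^{(0)}=g$, and assume that $g^{(n)}$ is continuous with
$[g^{(n)}]\le2^{-n}\gamma$. For every $k$ such that
$a_{n,k}=\|\omega_kg^{(n)}\|_\infty$ is positive, apply Step~1 to
$\omega_kg^{(n)}$ with
\[
M=\lceil a_{n,k}^{-p}\rceil\ge M_0,\qquad\tau=\tau_{n,k}.
\]
We label the resulting objects by $(n,k)$ and set $g^{(n+1)}=\sum_kr_{n,k}$. By
\eqref{eq:bracket} and~\eqref{eq:cube} this function is continuous, and
$[g^{(n+1)}]\le2^{-n-1}\gamma$. The induction therefore continues, and
\begin{equation}\label{eq:total}
\sum_{n,k}a_{n,k}^p\le2\gamma .
\end{equation}

Since $1-6p=p$, we have $\|u_{n,k}\|_*\le2^6Ca_{n,k}^p$. The identity
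$v_{n,k}=\omega_kg^{(n)}-u_{n,k}-r_{n,k}$ gives a bound of the same form for
$\|v_{n,k}\|_*$. By~\eqref{eq:total} the series $u=\sum u_{n,k}$ and
$f=\sum v_{n,k}$ converge absolutely in $L^1\cap C_0$, and hence in $L^2$.
Since $g^{(n)}\to0$, we obtain $g=u+f$.

Now $|\{f\ne g\}|\le\sum|S_{n,k}|\le2\gamma\le\eps$. The Fourier transform of
$f$ vanishes outside $\Sigma=\bigcup\Sigma_{n,k}$, and
$|\Sigma\cap B_R|\le h(R)$. Each $\Sigma_{n,k}$ is bounded and
$(2c_da_{n,k}^p,\rho)$-thin. By~\eqref{eq:total} and
Lemma~\ref{lem:thin}(iii), $\Sigma$ is vanishingly $(\eps,\rho)$-thin.

For the last assertion take $g\ne0$ with small support and decrease $\eps$
until $\eps<|\{g\ne0\}|$. Then $f\ne0$ and
$|\{f\ne0\}|\le2|\{g\ne0\}|$. \qed

\section{Examples}\label{sec:examples}

\subsection{Equal scales}
A scale $\rho$ is compatible with itself if and only if $t\rho(t)$ is bounded.
Indeed, if $t\rho(t)\le C$ for all $t$, then
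\[
\frac{C}{\rho(C/\rho(t))}\ge\frac{C}{\rho(t)}\ge t .
\]
Conversely, if $t\rho(t)>C$ for some $t$, then $C/\rho(t)<t$, and monotonicity
gives $C/\rho(C/\rho(t))\le C/\rho(t)<t$. Thus Theorem~\ref{tmintro} is the
case $\rho_1=\rho_2$ of Theorem~\ref{main}. Annihilation is already lost when
$t\rho(t)$ tends to infinity arbitrarily slowly along an arbitrarily sparse
sequence.

\subsection{Power scales}
Let $\rho_1(t)=\min(1,t^{-a})$ and $\rho_2(t)=\min(1,t^{-b})$ with $a,b\ge0$.
For large $t$ the left side of~\eqref{eq:K} is a constant multiple of $t^{ab}$.
Hence sufficiently thin sets annihilate if and only if $ab\ge1$. The case
$a=b=0$ gives a non-zero $f\in L^2(S)\cap PW(\Sigma)$ with
\[
|S\cap B(x,1)|+|\Sigma\cap B(x,1)|\longrightarrow0\qquad(|x|\to\infty),
\]
in contrast to the periodic example of Section~\ref{sec:main}.

\subsection{The Schr\"odinger equation}
Let $w(t)=e^{it\Delta}w_0$ with $w_0=e^{-\pi i|x|^2}f$. The explicit formula for
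the propagator gives $|w(0)|=|f|$ and $|w(1/(4\pi))|=|\hat f|$. So for
incompatible scales there is a non-zero solution that is supported on
arbitrarily thin sets at two different times. Compatibility is therefore needed
not only for two-time observability inequalities from complements of thin sets
(compare~\cite{LY}), but already for the corresponding unique continuation.

\subsection{Stable recovery from a thin set}
Let $F$ be the set of Theorem~\ref{tm:kappa}. Write $f=u+v$ as in that theorem
and take the inner product with $f$. We obtain
\begin{equation}\label{eq:sampling}
\|f\|\le C\big(\|f\|_{L^2(F)}+\|\hat f\|_{L^2(F)}\big)
\qquad\text{for all } f\in L^2(\rd).
\end{equation}
Thus $f$ is stably determined by the values of $f$ and $\hat f$ on a set of
density at most $\eps$.

In view of Landau's theorem~\cite{La}, one might have expected that the two
densities in~\eqref{eq:sampling} must add up to at least one. The construction
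indicates why such a dimension count does not apply. Data in a ball of radius
$R$ in phase space are recovered from observations in a ball of radius $C_1R$,
and the difference of these two balls is not a negligible boundary layer.

\begin{thebibliography}{99}

\bibitem{AO} T.~Amit and A.~Olevskii, \emph{On the annihilation of thin sets},
arXiv:1711.04131.

\bibitem{AB} W.~O. Amrein and A.~M. Berthier, \emph{On support properties of
$L^p$-functions and their Fourier transforms}, J. Funct. Anal. \textbf{24}
(1977), 258--267.

\bibitem{Be} M.~Benedicks, \emph{On Fourier transforms of functions supported
on sets of finite Lebesgue measure}, J. Math. Anal. Appl. \textbf{106} (1985),
180--183.

\bibitem{HJ} V.~Havin and B.~J\"oricke, \emph{The Uncertainty Principle in
Harmonic Analysis}, Springer, Berlin, 1994.

\bibitem{Ja} P.~Jaming, \emph{Nazarov's uncertainty principles in higher
dimension}, J. Approx. Theory \textbf{149} (2007), 30--41.

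\bibitem{Ka} P.~P. Kargaev, \emph{The Fourier transform of the characteristic
function of a set, vanishing on an interval}, Mat. Sb. \textbf{117} (1982),
397--411.

\bibitem{KP} S.~V. Kislyakov and P.~S. Perstneva, \emph{Indicator functions with
uniformly bounded Fourier sums and large gaps in the spectrum}, J. Fourier
Anal. Appl. \textbf{27} (2021).

\bibitem{Ko} O.~Kovrizhkin, \emph{The uncertainty principle for certain
densities}, Int. Math. Res. Not. \textbf{2003}, no.~17, 933--951.

\bibitem{KO} G.~Kozma and A.~Olevskii, \emph{Menshov representation spectra},
J. Anal. Math. \textbf{84} (2001), 361--393.

\bibitem{La} H.~J. Landau, \emph{Necessary density conditions for sampling and
interpolation of certain entire functions}, Acta Math. \textbf{117} (1967),
37--52.

\bibitem{LY} K.~Le Balc'h and J.~Yu, \emph{Application of uncertainty principles
for decaying densities to the observability of the Schr\"odinger equation},
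arXiv:2602.18371.

\bibitem{Na} F.~L. Nazarov, \emph{Local estimates for exponential polynomials
and their applications to inequalities of the uncertainty principle type},
Algebra i Analiz \textbf{5} (1993), no.~4, 3--66.

\bibitem{NO} F.~Nazarov and A.~Olevskii, \emph{A function with support of finite
measure and ``small'' spectrum}, arXiv:1701.09114.

\bibitem{Sa} H.~J. Samuelsen, \emph{Compactness of Fourier concentration
operators}, arXiv:2503.13122.

\bibitem{SVW} C.~Shubin, R.~Vakilian, and T.~Wolff, \emph{Some harmonic analysis
questions suggested by Anderson--Bernoulli models}, Geom. Funct. Anal.
\textbf{8} (1998), 932--964.

\bibitem{WW} M.~Wang and Y.~Wang, \emph{The Shubin--Vakilian--Wolff uncertainty
principle at half density}, arXiv:2609.13958.

\end{thebibliography}

\end{document}
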